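\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbD}{\mathbb D}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\GK}{GK}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
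\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Tensoring with infinite-dimensional modules\\ in arbitrary blocks of $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\aa hrstr\"om proved that the tensor product, projected to the principal
block of the BGG category $\cO$, gives a faithful action of that block on
itself in which each module is determined by its functor. We find all blocks
for which the projected tensor product has a direct summand with these
properties. They are the blocks containing a finite-dimensional simple module
$L$ which occurs in $L\otimes L$. The number of such indecomposable summands
is $[L\otimes L:L]$, and they are all isomorphic. The analogous statement
holds for a regular integral block acting between any two blocks. We also
give a criterion for faithfulness alone, and work out the case of
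$\mathfrak{sl}_3$.
\end{abstract}

\section{Introduction}

Let $\g$ be a complex semisimple Lie algebra. The tensor product of two
modules in the category $\cO$ need not be finitely generated, but each of its
block components is. Hence every module $M$ in a block $\cO_\lambda$ defines
an exact endofunctor $G_M=(M\otimes-)\res_\lambda$ of that block, with a left
adjoint $F_M$ and a right adjoint $H_M$. K\aa hrstr\"om
\cite[Theorem~3.1]{ka} studied these functors for the principal block
$\cO_0$. He showed that they preserve tilting, projective and injective
modules, respectively, that $G$, $F$ and $H$ are faithful, and that each of
$G_M$, $F_M$ and $H_M$ determines $M$ up to isomorphism. He also treated the
parabolic subcategories of $\cO_0$. We know of no extension to other blocks.

In $\cO_0$ one recovers $M$ by evaluating $G_M$ at the trivial module. No
other block contains this module, and equivalences between blocks do not
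respect the tensor product. In fact the answer depends on $\lambda$ even for
blocks equivalent to $\cO_0$. As in the theory of projective functors
\cite{bg}, it is natural to consider the direct summands of $G$ along with
$G$ itself. We prove that, for an arbitrary block, \emph{some direct summand
of $G$ satisfies the conclusions of K\aa hrstr\"om's theorem if and only if
the block contains a finite-dimensional simple module $L$ with
$[L\otimes L:L]\neq0$}. This multiplicity counts the indecomposable summands
that do so. In particular, the theorem fails for every singular block, however
the summand is chosen. More generally, every tensor product multiplicity
$[L(\lambda)\otimes L(\mu):L(\nu)]$ of finite-dimensional modules has such an
interpretation.

Section~\ref{sec:notation} fixes the notation and contains the lemmas on
Gelfand--Kirillov dimension behind the negative half of the result. The main
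theorem, Theorem~\ref{thm:main}, is stated and proved in
Section~\ref{sec:functors}. In Section~\ref{sec:whole} we return to the whole
functor $G$. The same multiplicity condition turns out to be equivalent to
faithfulness of $G$ on the derived category. It implies that $G_M$ determines
$M$ up to finitely many possibilities, and uniquely if an explicit element of
the group algebra of the Weyl group is invertible. Whether this last
hypothesis can be dropped is left open. Section~\ref{sec:faithful} gives a
criterion for ordinary faithfulness, which is a strictly weaker property. In
Section~\ref{sec:example} we list the blocks for $\mathfrak{sl}_3(\bbC)$ in
which K\aa hrstr\"om's theorem holds for $G$ itself.

\section{Notation and preliminaries}
\label{sec:notation}

Fix a triangular decomposition $\g=\n_-\oplus\h\oplus\n_+$ and put
$\fb=\h\oplus\n_+$. Let $U$ be the enveloping algebra of $\g$, with its
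standard filtration $(U_n)$. We write $R\supseteq R_+\supseteq\Pi$ for the
roots, positive roots and simple roots, $e_\alpha\in\n_+$ and
$f_\alpha\in\n_-$ for root vectors, and $d=|R_+|$. The Weyl group $W$ has
longest element $w_0$ and dot action $w\cdot\kappa=w(\kappa+\rho)-\rho$. We
write $\kappa\leqslant\kappa'$ if $\kappa'-\kappa\in\bbZ_{\geq0}\Pi$, and
$\Lambda^+$ for the set of highest weights of finite-dimensional simple
modules. For $I\subseteq\Pi$, let $R_I$ be the root system spanned by $I$,
let $W_I$ be its Weyl group, with longest element $w_I$, and let $\fu_I$ be
the span of the $e_\alpha$ with $\alpha\in R_+\setminus R_I$. For
$\kappa\in\h^*$ set
\[
  I(\kappa)=\{\,\alpha\in\Pi\mid
  \langle\kappa,\alpha^\vee\rangle\in\bbZ_{\geq0}\,\}.
\]
All functors are $\bbC$-linear.

Our reference for $\cO$ is \cite{hu}. The Verma module and the simple module
of highest weight $\kappa$ are $\Delta(\kappa)$ and $L(\kappa)$. A
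\emph{block} always means an indecomposable block. Among the highest weights
of the simple modules in a block there is a largest and a smallest one, and
the notation $\cO_\lambda$ indicates that $\lambda$ is the largest. Thus
$\cO_\lambda$ contains a non-zero finite-dimensional module exactly when
$\lambda\in\Lambda^+$. Each block is equivalent to the category of
finite-dimensional modules over a quasi-hereditary algebra, so exact functors
between blocks have both adjoints.

Let $\cF(\Delta)$ and $\cF(\nabla)$ be the categories of modules in $\cO$
with a Verma flag and a dual Verma flag. They are closed under direct
summands, and $\Ext^n(\cF(\Delta),\cF(\nabla))=0$ for $n>0$. Here and below,
$\Ext$ without a subscript is taken in $\cO$. The tilting modules are the
modules in $\cF(\Delta)\cap\cF(\nabla)$. They are the injective objects of
the exact category $\cF(\Delta)$, whose projective objects are the projective
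modules \cite{ri}. Let $T_\lambda$ be the direct sum of the indecomposable
tilting modules in $\cO_\lambda$.

For $M,N\in\cO$, the module $M\otimes N$ is the direct sum of its block
components $(M\otimes N)\res_\nu\in\cO_\nu$. If one of the factors lies in
$\cF(\Delta)$, or in $\cF(\nabla)$, then so does each component
\cite[Section~2]{ka}. By the tensor identity, the multiplicities in the
Verma flags satisfy
\begin{equation}\label{eq:flag}
  \bigl(M\otimes\Delta(\kappa):\Delta(\kappa')\bigr)=\dim M_{\kappa'-\kappa}.
\end{equation}

Let $\lambda,\nu\in\Lambda^+$. A \emph{projective functor}
$\cO_\lambda\to\cO_\nu$ is a direct summand of $(V\otimes-)\res_\nu$ with
$\dim V<\infty$. By the classification of Bernstein and Gelfand (\cite{bg},
\cite[Chapter~10]{hu}), the map $\theta\mapsto\theta\Delta(\lambda)$ is a
bijection from the isomorphism classes of such functors to those of
projective modules in $\cO_\nu$. The module $\Delta(\nu)$ corresponds to the
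translation functor, which is an equivalence.

Identify $\g^*$ with $\g$ by the Killing form. A finitely generated
$U$-module $X$ has an associated variety $\cV(X)\subseteq\g$. This is a
closed cone, and its dimension is the Gelfand--Kirillov dimension $\GK X$
(see \cite{ja}; we put $\GK0=-\infty$). If $X\in\cO$, then $\cV(X)$ is the
union of the varieties of the composition factors of $X$, lies in $\n_+$, and
is stable under the Borel subgroup. Put
\[
  g_\lambda=\min\{\,\GK X\mid 0\neq X\in\cO_\lambda\,\}.
\]

\begin{lemma}\label{lem:linear}
We have $\cV(L(\kappa))\subseteq\fu_{I(\kappa)}$, with equality if
$\cV(L(\kappa))$ is a linear subspace.
\end{lemma}

\begin{proof}
Let $I=I(\kappa)$. The standard parabolic subalgebra attached to $I$ acts
locally finitely on $L(\kappa)$ and has orthogonal complement $\fu_I$. This
gives the inclusion.

Let $v$ be a highest weight vector. Then $\cV(L(\kappa))$ is the zero set of
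the $\h$-stable ideal $J=\gr\operatorname{Ann}_{U(\n_-)}v$ of
$S(\n_-)=\bbC[\n_+]$. Let $\beta\in\Pi\setminus I$. A weight vector of
$S(\n_-)$ which does not vanish at $e_\beta$ has weight $-n\beta$ for some
$n$. The weight space $U(\n_-)_{-n\beta}$ is spanned by $f_\beta^n$, and
$f_\beta^nv\neq0$, so $J_{-n\beta}=0$. Hence $e_\beta\in\cV(L(\kappa))$. If
the variety is linear, then it is an ideal of $\fb$ containing all these
$e_\beta$, and they generate the ideal $\fu_I$.
\end{proof}

The next lemma is an elementary form of Enright's completion \cite{en}.

\begin{lemma}\label{lem:completion}
Let $\beta\in\Pi$, and assume that $m=-\langle\kappa+\rho,\beta^\vee\rangle$
is a positive integer. Then there is a highest weight module $Y$ of highest
weight $s_\beta\cdot\kappa$ such that $L(\kappa)\subseteq Y$ and
$\GK Y=\GK L(\kappa)$.
\end{lemma}

\begin{proof}
Put $f=f_\beta$ and let $y$ be the generator of $\Delta(s_\beta\cdot\kappa)$.
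Then $v=f^my$ generates a copy of $\Delta(\kappa)$. Let $Y$ be the quotient
of $\Delta(s_\beta\cdot\kappa)/\operatorname{rad}\Delta(\kappa)$ by the
submodule of all vectors killed by a power of $f$. Then $f$ acts injectively
on $Y$. As $\beta\notin I(\kappa)$, the image of $v$ in $Y$ is non-zero, so it
generates a copy of $L(\kappa)$.

Since $(\ad f)^4\g=0$, we have $(\ad f)^{3n+1}U_n=0$. Thus, for $u\in U_n$,
\[
  f^{m+3n}uy=\sum_{j=0}^{3n}\binom{m+3n}{j}(\ad f)^j(u)\,f^{3n-j}v\in U_{4n}v.
\]
In $Y$ this gives $\dim U_ny\leq\dim U_{4n}v$, and the claim follows.
\end{proof}

The inclusion \eqref{eq:sum} below is an instance of Kobayashi's estimate for
associated varieties under restriction \cite{ko}. We include the short
argument.

\begin{lemma}\label{lem:small}
Let $Y$ be a highest weight module with simple quotient $p\colon Y\to L$, let
$N\in\cO$, and assume that all composition factors of $Y$ and $N$ have
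Gelfand--Kirillov dimension at least $g$. Suppose that $Y\otimes N$ has a
finitely generated submodule $K$ with $\GK K\leq g$ and
$(p\otimes\Id)K\neq0$. Then there is $I\subseteq\Pi$ such that
$\dim\fu_I=g$ and $I(\kappa)=I$ for every composition factor $L(\kappa)$ of
$Y$.
\end{lemma}

\begin{proof}
Write $Y\boxtimes N$ for $Y\otimes N$ regarded as a module in the category
$\cO$ for $\g\oplus\g$, and let $Z$ be its submodule generated by $K$. Let
$J\subseteq U\otimes U$ be the annihilator of a finite-dimensional generating
subspace of $K$, and let $\delta\colon U\to U\otimes U$ be the
comultiplication. Then $\cV(Z)$ and $\cV(K)$ are the zero sets of $\gr J$ and
$\gr\delta^{-1}(J)$. If $u\in U$ has symbol $q$, then $\delta(u)$ has symbol
$(x,y)\mapsto q(x+y)$. So addition maps $\cV(Z)$ into $\cV(K)$, and for each
composition factor $L_1\boxtimes L_2$ of $Z$ we get
\begin{equation}\label{eq:sum}
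  \cV(L_1)+\cV(L_2)\subseteq\cV(K).
\end{equation}

Let $C_2$ be an irreducible component of $\cV(L_2)$ of maximal dimension, and
let $C$ be any irreducible component of $\cV(L_1)$. Both are cones, so the
irreducible variety $\overline{C+C_2}$ contains both of them. By
\eqref{eq:sum} its dimension is at most $g\leq\dim C_2$, so it equals $C_2$.
Hence $\cV(L_1)\subseteq\cV(L_1)+C_2\subseteq C_2$. By symmetry
$\cV(L_2)\subseteq\cV(L_1)$. Thus $\cV(L_1)=\cV(L_2)=C_2$ is a cone of
dimension $g$ which is closed under addition, that is, a linear subspace. By
Lemma~\ref{lem:linear}, the highest weights of $L_1$ and $L_2$ have the same
set $I$, and $\dim\fu_I=g$. Call $I$ the type of $L_1\boxtimes L_2$.

By the K\"unneth formula,
$\Ext^1(L_1\boxtimes L_2,L_1'\boxtimes L_2')$ vanishes unless
$L_1\cong L_1'$ or $L_2\cong L_2'$. There are therefore no extensions between
composition factors of $Z$ of different types, and $Z=\bigoplus_IZ_I$, where
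all composition factors of $Z_I$ have type $I$. Choose $I$ with
$(p\otimes\Id)Z_I\neq0$, and then a linear form $\varphi$ on $N$ with
$(p\otimes\varphi)Z_I\neq0$. The map $\Id\otimes\varphi\colon Z_I\to Y$ is a
homomorphism for the first copy of $\g$. Its image is not contained in the
unique maximal submodule $\ker p$, so it is surjective. Over the first copy
of $\g$, the module $Z_I$ has a finite filtration by direct sums of modules
$L(\kappa)$ with $I(\kappa)=I$. The lemma follows.
\end{proof}

We also need to detect Gelfand--Kirillov dimension by means of tilting
modules. For this we use the homological duality of $U$ (compare \cite{du}),
which on $\cF(\Delta)$ plays the role of the Arkhipov--Soergel duality
\cite{so}. Closely related homological dimensions are computed in \cite{cm}.

\begin{lemma}\label{lem:ext}
Let $0\neq X\in\cO_\lambda$.
\begin{enumerate}[(a)]
\item The least $n$ with $\Ext^n(X,T_\lambda)\neq0$ is $d-\GK X$.
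\item If $g\leq g_\lambda$ and $\Ext^{d-g}(X,T_\lambda)\neq0$, then $X$ has a
  non-zero submodule of Gelfand--Kirillov dimension at most $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\bbD=\mathrm R\!\Hom_U(-,U)[\dim\fb]$ and $D^n=H^n\circ\bbD$, where
right modules are made into left modules by the antipode. Then $\bbD$ is an
involutive duality of the bounded derived category of finitely generated
$U$-modules. By \cite[Chapter~2, \S7]{bj}, every finitely generated module
$C\neq0$ satisfies
\begin{equation}\label{eq:bjork}
  \min\{\,n\mid D^nC\neq0\,\}=d-\GK C,\qquad \GK D^nC\leq d-n.
\end{equation}

The Koszul resolution for $\fb$ gives
$\bbD\Delta(\kappa)\cong\Delta(-\kappa-2\rho)$, and the tensor identity gives
$\bbD(V\otimes C)\cong V^*\otimes\bbD C$ if $\dim V<\infty$. Every
indecomposable projective in $\cO$ is a summand of some
$V\otimes\Delta(\kappa)$, so $\bbD$ sends it to a module in $\cO$. Hence, for
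a finite projective resolution $P_\bullet$ of $X$ in $\cO_\lambda$, we have
$D^nX\cong H^n(D^0P_\bullet)$. It follows that $D^n$ maps $\cO_\lambda$ to the
block $\cO_{\lambda'}$ containing $L(-\lambda-2\rho)$, and vice versa.

The functor $D^0$ is an exact duality between
$\cF(\Delta)\cap\cO_\lambda$ and $\cF(\Delta)\cap\cO_{\lambda'}$. It exchanges
injective and projective objects, so $D^0T_\lambda$ is a projective generator
of $\cO_{\lambda'}$. Therefore
\[
  \Ext^n(X,T_\lambda)\cong H^n\Hom(D^0T_\lambda,D^0P_\bullet)
  \cong\Hom(D^0T_\lambda,D^nX),
\]
and this vanishes exactly when $D^nX=0$. Now (a) follows from
\eqref{eq:bjork}.

For (b), take $C\in\cO_{\lambda'}$ with $\GK C=g_{\lambda'}$. By
\eqref{eq:bjork}, the module $D^{d-g_{\lambda'}}C\in\cO_\lambda$ is non-zero
and shows that $g_\lambda\leq g_{\lambda'}$. Put $a=d-g$. By \eqref{eq:bjork}
again, $D^n$ vanishes on both blocks for $n>a$. Since $X'=D^aX$ is non-zero,
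truncation gives a non-zero morphism $\bbD X\to X'[-a]$. We have
$\GK X'\leq g$, so $\bbD X'$ is concentrated in degree $a$. Applying $\bbD$,
we obtain a non-zero homomorphism $D^aX'\to X$, and $\GK D^aX'\leq g$. Its
image is the required submodule.
\end{proof}

\section{The functors and their summands}
\label{sec:functors}

Fix three blocks $\cO_\lambda$, $\cO_\mu$ and $\cO_\nu$, and consider the
bifunctor
\[
  G\colon\cO_\lambda\times\cO_\mu\to\cO_\nu,\qquad
  G_MN=(M\otimes N)\res_\nu.
\]
It is exact in each variable. An endomorphism of $G$ is determined by its
value at a pair of projective generators. Hence $\End(G)$ is
finite-dimensional, and $G$ is a finite direct sum of indecomposable
bifunctors, unique up to isomorphism and order.

Let $B$ be a direct summand of $G$, viewed as an exact functor
$M\mapsto B_M$ from $\cO_\lambda$ to the category of functors
$\cO_\mu\to\cO_\nu$. If $M$ or $N$ has a Verma flag, or is tilting, then the
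same holds for $B_MN$. We call $B$ \emph{separating} if $B_M\cong B_{M'}$
implies $M\cong M'$. Put
\[
  c_{\lambda\mu}^\nu=
  \begin{cases}
    [L(\lambda)\otimes L(\mu):L(\nu)]&\text{if }\lambda,\mu,\nu\in\Lambda^+,\\
    0&\text{otherwise.}
  \end{cases}
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Assume that $\lambda=\mu=\nu$, or that $\lambda\in\Lambda^+$, and let
$c=c_{\lambda\mu}^\nu$. Then there is a decomposition
\[
  G\cong(G^\circ)^{\oplus c}\oplus G'
\]
with the following properties.
\begin{enumerate}[(a)]
\item If $c>0$, then $G^\circ$ is indecomposable and separating. In fact,
  $M\mapsto G^\circ_ML(\mu)$ is an equivalence $\cO_\lambda\to\cO_\nu$.
\item No direct summand of $G'$, including $G'$ itself, is separating.
\end{enumerate}
\end{theorem}

As in \cite{ka}, let $\mathrm{PFun}$, $\mathrm{TFun}$ and $\mathrm{IFun}$
denote the categories of endofunctors preserving projective, tilting and
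injective modules, respectively.

\begin{corollary}\label{cor:self}
For an arbitrary block $\cO_\lambda$ the following are equivalent.
\begin{enumerate}[(i)]
\item The bifunctor $(-\otimes-)\res_\lambda$ on $\cO_\lambda$ has a direct
  summand $B$ such that, with $F_M$ and $H_M$ the left and right adjoints of
  $B_M$, the functors
  \begin{align*}
    F&\colon\cO_\lambda\to\mathrm{PFun}(\cO_\lambda)^{\mathrm{op}},\\
    B&\colon\cO_\lambda\to\mathrm{TFun}(\cO_\lambda),\\
    H&\colon\cO_\lambda\to\mathrm{IFun}(\cO_\lambda)^{\mathrm{op}}
  \end{align*}
  are faithful and injective on isomorphism classes.
\item The module $L(\lambda)$ is finite-dimensional and occurs in
  $L(\lambda)\otimes L(\lambda)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The left and right adjoints of an exact functor preserve projectives and
injectives, respectively. Adjunction identifies $\Nat(B_M,B_{M'})$ with
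$\Nat(F_{M'},F_M)$ and with $\Nat(H_{M'},H_M)$, compatibly with composition.
A separating $B$ kills no non-zero module, so it is faithful by exactness.
Thus (i) says that $G$ has a separating summand, and Theorem~\ref{thm:main}
applies.
\end{proof}

The proof of Theorem~\ref{thm:main} occupies the rest of this section. We
first construct the decomposition. If one of $\lambda$, $\mu$, $\nu$ is not
in $\Lambda^+$, we simply put $G'=G$.

\begin{proposition}\label{prop:split}
Let $\lambda,\mu,\nu\in\Lambda^+$. Then there is a decomposition
$G\cong(G^\circ)^{\oplus c}\oplus G'$ for which Theorem~\ref{thm:main}(a)
holds and $G'_{L(\lambda)}L(\mu)=0$.
\end{proposition}

\begin{proof}
Put $V=L(\mu)$ and consider the projective module $P=G_{\Delta(\lambda)}V$.
We claim that the evaluation map $\End(G)\to\End_\g(P)$ is surjective. Let
$\mathcal L$ be the locally $\ad\g$-finite part of
$\End_\bbC\Delta(\lambda)$. The action map $U\to\mathcal L$ is surjective
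\cite[6.9]{ja}, and so is $U\to\End_\bbC V$. Taking invariants is exact on
locally finite $\g$-modules, so we get a surjection
\[
  (U\otimes U)^\g\to(\mathcal L\otimes\End_\bbC V)^\g
  =\End_\g(\Delta(\lambda)\otimes V).
\]
The algebra $(U\otimes U)^\g$ acts on every $M\otimes N$ by
$\g$-endomorphisms, naturally in $M$ and $N$. It therefore acts on $G$, and
the claim follows.

Write $G=\bigoplus_jB^j$ with $B^j$ indecomposable, and let
$P=\bigoplus_jP^j$ be the induced decomposition. By the claim, all the maps
$\Nat(B^j,B^k)\to\Hom(P^j,P^k)$ are surjective. As $\End(B^j)$ is local,
$P^j$ is zero or indecomposable. If $P^j\cong P^k\neq0$, lift a pair of
mutually inverse isomorphisms. The two composites of the lifts are not
nilpotent, hence invertible, and so $B^j\cong B^k$.

The projective cover $\Delta(\nu)$ of $L(\nu)$ occurs in $P$ with
multiplicity
\[
  \dim\Hom(P,L(\nu))=\dim\Hom(\Delta(\lambda),V^*\otimes L(\nu))=c.
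\]
Hence exactly $c$ of the $B^j$ have $P^j\cong\Delta(\nu)$, and these are all
isomorphic. Call them $G^\circ$, and let $G'$ be the sum of the others. The
functor $M\mapsto G^\circ_MV$ is a projective functor sending
$\Delta(\lambda)$ to $\Delta(\nu)$, so it is the translation equivalence.
Finally, $G'_{L(\lambda)}V$ is a finite-dimensional module in $\cO_\nu$,
hence a sum of copies of $L(\nu)$. It is also a quotient of
$G'_{\Delta(\lambda)}V$, which has no quotient $L(\nu)$. So it is zero.
\end{proof}

For part (b) we use a weaker property, which behaves better under direct
sums. Borrowing a term from \cite{cmi}, we say that a summand $B$ of $G$ is
\emph{Maschke} if a morphism $f$ in $\cO_\lambda$ is a split monomorphism
whenever $B_f$ is one. Taking $f\colon M\to0$, we see that then $B_M\neq0$
for all $M\neq0$.

\begin{lemma}\label{lem:maschke}
If $B$ has a separating direct summand, then $B$ is Maschke.
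\end{lemma}

\begin{proof}
A direct summand of a split monomorphism is again one, so we may assume that
$B$ is separating. Let $f\colon M\to M'$ have cokernel $C$, and suppose that
$B_f$ is a split monomorphism. By exactness, $B_{\ker f}=0$ and
$B_{M'}\cong B_{M\oplus C}$. Hence $\ker f=0$ and $M'\cong M\oplus C$.
Counting dimensions in the exact sequence
\[
  0\to\Hom(C,M)\to\Hom(M',M)\to\Hom(M,M)
\]
shows that the last map is surjective, so $f$ splits.
\end{proof}

The first step in the next proof is an analogue of a criterion of Auslander
and Reiten \cite{ar} for a bimodule to be projective.

\begin{lemma}\label{lem:inject}
Let $L_1,\dots,L_k$ be the simple modules in $\cO_\mu$, with injective hulls
$E_1,\dots,E_k$. Put $T=T_\lambda$ and $S_i=B_TL_i$. If $B$ is Maschke, then
for each $n$ there is an injection
\[
  \Ext^n(M,T)\hookrightarrow\bigoplus_{i=1}^k\Ext^n(B_ME_i,S_i),
\]
natural in $M\in\cO_\lambda$.
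\end{lemma}

\begin{proof}
Define exact functors $\Psi_i\colon\cO_\mu\to\cO_\nu$ by
$\Psi_iN=\Hom(N,E_i)^*\otimes_\bbC S_i$. By the Yoneda lemma,
\begin{equation}\label{eq:yoneda}
  \Nat(\Theta,\Psi_i)\cong\Hom(\Theta E_i,S_i)
\end{equation}
for every functor $\Theta\colon\cO_\mu\to\cO_\nu$. All values of $B_T$ are
tilting modules, so the sequence
\[
  0\to S_i\to B_TE_i\to B_T(E_i/L_i)\to0
\]
splits. By \eqref{eq:yoneda}, a choice of retractions $B_TE_i\to S_i$ gives a
natural transformation $B_T\to\bigoplus_i\Psi_i$. At $L_j$ it is the identity
of $S_j$. Both functors are exact, so it is an isomorphism.

Let $\Phi_i$ be the right adjoint of the exact functor $M\mapsto B_ME_i$, and
put $Q=\bigoplus_i\Phi_iS_i$. We obtain isomorphisms
\begin{equation}\label{eq:rep}
  \Hom(M,Q)\cong\bigoplus_i\Hom(B_ME_i,S_i)\cong\Nat(B_M,B_T),
\end{equation}
natural in $M$. By naturality, their composite is
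$f\mapsto\varepsilon\circ B_f$, where $\varepsilon$ is the image of $\Id_Q$.
So there is $\iota\colon T\to Q$ with $\varepsilon\circ B_\iota=\Id$. Since
$B$ is Maschke, $\iota$ is a split monomorphism, and $\Ext^n(M,T)$ embeds
naturally in $\Ext^n(M,Q)$.

If $P_\bullet$ is a projective resolution of $M$, then $B_{P_\bullet}E_i$ is
a resolution of $B_ME_i$ by modules in $\cF(\Delta)$. These are acyclic for
$\Hom(-,S_i)$, because $S_i$ is tilting. The first isomorphism in
\eqref{eq:rep} thus gives
$\Ext^n(M,Q)\cong\bigoplus_i\Ext^n(B_ME_i,S_i)$, naturally in $M$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Assume that $B$ is Maschke and that $g_\lambda\leq g_\nu$. Let
$Y\in\cO_\lambda$ be a highest weight module with $\GK Y=g_\lambda$ and
simple quotient $p\colon Y\to L$. Then there are $N\in\cO_\mu$ and a submodule
$K\subseteq B_YN$ with $\GK K\leq g_\lambda$ and $(p\otimes\Id)K\neq0$.
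\end{proposition}

\begin{proof}
Put $a=d-g_\lambda$. By Lemma~\ref{lem:ext}(a) we have
$\Ext^a(L,T_\lambda)\neq0$ and $\Ext^{a-1}(\ker p,T_\lambda)=0$. Hence $p$
induces a non-zero map $\Ext^a(L,T_\lambda)\to\Ext^a(Y,T_\lambda)$. By
Lemma~\ref{lem:inject}, the map
\begin{equation}\label{eq:nonzero}
  \Ext^a(B_LE_i,S_i)\to\Ext^a(B_YE_i,S_i)
\end{equation}
is non-zero for some $i$. Put $N=E_i$, and let $K$ be the largest submodule
of $B_YN$ with $\GK K\leq g_\lambda$. Then $B_YN/K$ has no non-zero submodule
of Gelfand--Kirillov dimension at most $g_\lambda$. Lemma~\ref{lem:ext}(b),
applied in $\cO_\nu$, gives $\Ext^a(B_YN/K,S_i)=0$. If $p\otimes\Id$ killed
$K$, then \eqref{eq:nonzero} would factor through this space, which is
impossible.
\end{proof}

In view of Lemma~\ref{lem:maschke}, the next proposition completes the proof
of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:notmaschke}
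Under the assumptions of Theorem~\ref{thm:main}, $G'$ is not Maschke.
\end{proposition}

\begin{proof}
Suppose that $G'$ is Maschke. First let $\lambda\in\Lambda^+$, so that
$g_\lambda=0$. Proposition~\ref{prop:obstruction} with $Y=L(\lambda)$ shows
that some $G'_{L(\lambda)}N$ has a non-zero finite-dimensional submodule $K$.
In particular $\nu\in\Lambda^+$. By exactness we may take $K$ and $N$ to be
simple. The inclusion $K\subseteq L(\lambda)\otimes N$ gives a non-zero map
$L(\lambda)^*\otimes K\to N$, so $N$ is finite-dimensional. Thus
$\mu\in\Lambda^+$ and $N=L(\mu)$. This contradicts
Proposition~\ref{prop:split}.

Now let $\lambda=\mu=\nu\notin\Lambda^+$, so that $G'=G$. Let $\kappa_0$ be
the smallest highest weight in the block, and choose $N$ with
$G_{L(\kappa_0)}N\neq0$. This module has a weight $\geqslant\kappa_0$, and
all its weights are $\leqslant\kappa_0+\lambda$. Hence $\lambda\geqslant0$.
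In particular $\lambda$ is integral, and the highest weights in the block
form the orbit $W\cdot\lambda$.

Proposition~\ref{prop:obstruction} and Lemma~\ref{lem:small} together give
the following.
\begin{enumerate}
\item[$(*)$] If $Y\in\cO_\lambda$ is a highest weight module with
  $\GK Y=g_\lambda$, then $I(\kappa)$ is the same for all composition factors
  $L(\kappa)$ of $Y$, and $\dim\fu_{I(\kappa)}=g_\lambda$.
\end{enumerate}
Let $L(\kappa)\in\cO_\lambda$ have Gelfand--Kirillov dimension $g_\lambda$.
Suppose that $\langle\kappa+\rho,\beta^\vee\rangle<0$ for some $\beta\in\Pi$.
Then $\beta$ lies in $I(s_\beta\cdot\kappa)$ but not in $I(\kappa)$, so the
module of Lemma~\ref{lem:completion} violates $(*)$. Hence $\kappa+\rho$ is
dominant, that is, $\kappa=\lambda$. So $L(\lambda)$ is the only simple module
in the block of Gelfand--Kirillov dimension $g_\lambda$. By $(*)$ we have
$g_\lambda=\dim\fu_I$ for $I=I(\lambda)$.

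The element $w_0w_I$ maps $I$ onto the set $I^*=-w_0I\subseteq\Pi$, so
$I^*\subseteq I(w_0w_I\cdot\lambda)$. By Lemma~\ref{lem:linear},
\[
  \GK L(w_0w_I\cdot\lambda)\leq\dim\fu_{I^*}=\dim\fu_I=g_\lambda.
\]
Therefore $w_0w_I\cdot\lambda=\lambda$, or equivalently
\[
  w_I(\lambda+\rho)=w_0(\lambda+\rho).
\]
Since $\lambda\notin\Lambda^+$, there is $\beta\in\Pi\setminus I$. Since
$\lambda\geqslant0$, all coefficients of $\lambda+\rho$ in the basis $\Pi$ are
positive. The coefficient of $\beta$ is unchanged by $w_I$, so it is positive
on the left hand side. On the right hand side it is negative. This
contradiction finishes the proof.
\end{proof}

\section{The whole tensor product}
\label{sec:whole}

We now describe what Theorem~\ref{thm:main} says about $G$ itself. Write
$\cO_\mu\simeq A$-mod and $\cO_\nu\simeq A'$-mod. The right exact functors
$\cO_\mu\to\cO_\nu$ form an abelian category $\mathcal R$, equivalent to that
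of finite-dimensional $A'$-$A$-bimodules, and
$G\colon\cO_\lambda\to\mathcal R$ is exact.

\begin{theorem}\label{thm:derived}
Assume that $\lambda=\mu=\nu$, or that $\lambda\in\Lambda^+$. Then the
following are equivalent.
\begin{enumerate}[(i)]
\item $c_{\lambda\mu}^\nu>0$.
\item The induced functor $D^b(\cO_\lambda)\to D^b(\mathcal R)$ is faithful.
\item $G$ is faithful, and it sends non-split short exact sequences to
  non-split ones.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). The bimodules $G_M$ are projective over $A$. Hence the composite
of the functor in (ii) with $-\otimes_A^{\mathrm L}L(\mu)$ is induced by
$M\mapsto G_ML(\mu)$. By Theorem~\ref{thm:main}(a) this composite has an
equivalence as a direct summand, so it is faithful, and (ii) follows.
Condition (iii) is the part of (ii) concerning $\Hom$ and $\Ext^1$ between
modules. Finally, (iii) implies that $G$ is Maschke. Then $G\ncong G'$ by
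Proposition~\ref{prop:notmaschke}, which gives (i).
\end{proof}

For $\lambda,\mu,\nu\in\Lambda^+$ put
\[
  \vartheta=\sum_{w\in W}\dim L(\mu)_{w\cdot\nu-\lambda}\;w\in\bbZ W.
\]
By the Brauer--Klimyk formula, the sign character of $W$ sends $\vartheta$ to
$c_{\lambda\mu}^\nu$. In particular, $c_{\lambda\mu}^\nu>0$ whenever
$\vartheta$ is invertible in $\mathbb QW$.

\begin{proposition}\label{prop:whole}
Assume that $c=c_{\lambda\mu}^\nu>0$, and let $M\in\cO_\lambda$.
\begin{enumerate}[(a)]
\item Up to isomorphism, only finitely many $M'\in\cO_\lambda$ satisfy
  $G_{M'}\cong G_M$.
\item If no indecomposable summand of $M$ is a summand of a module
  $\theta_sX$, with $\theta_s$ a wall-crossing functor, then
  $G_{M'}\cong G_M$ implies $M'\cong M$.
\item If $\vartheta$ is invertible in $\mathbb QW$, then $G$ is separating.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta$ be the composite of $M\mapsto G_ML(\mu)$ with the translation
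equivalence $\cO_\nu\to\cO_\lambda$. Then $G_{M'}\cong G_M$ implies
$\theta M'\cong\theta M$. By the proof of Proposition~\ref{prop:split} we have
$\theta\cong\Id^{\oplus c}\oplus\theta'$, where $\theta'$ is a projective
functor without a summand $\Id$. So $M'$ is a summand of $\theta M$, which
proves (a).

Every indecomposable summand of $\theta'$ is a summand of a non-empty
composite of wall-crossing functors. In the situation of (b), no
indecomposable summand of $M$ therefore occurs in $\theta'M$ or $\theta'M'$.
Comparing multiplicities gives $M'\cong M\oplus M''$. Then $\theta M''=0$,
and so $M''=0$.

For (c), identify the Grothendieck group of $\cO_\lambda$ with $\bbZ W$ by
$[\Delta(w\cdot\lambda)]\mapsto w$. A projective functor acts on it as right
multiplication by the class of its value at $\Delta(\lambda)$ \cite{bg}. For
$\theta$ this class is $\vartheta$, by \eqref{eq:flag}. Choose $n>0$ with
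$n\vartheta^{-1}\in\bbZ W$. The indecomposable projectives form a basis of
the Grothendieck group, so
$n\vartheta^{-1}=[\theta_1\Delta(\lambda)]-[\theta_2\Delta(\lambda)]$ for
some projective functors $\theta_1$ and $\theta_2$. The classification of
projective functors now gives
\[
  \theta_1\theta\cong\Id^{\oplus n}\oplus\theta_2\theta.
\]
By the Krull--Schmidt theorem, $\theta M'\cong\theta M$ implies $M'\cong M$.
\end{proof}

For $\lambda=\mu=\nu=0$ we have $\vartheta=1$, and part (c) recovers
\cite[Theorem~3.1]{ka}. That theorem holds unchanged for infinitely many
other blocks.

\begin{corollary}
For every $\g$ there are infinitely many integers $k\geq0$ such that $G$ is
separating for $\lambda=\mu=\nu=2k\rho$.
\end{corollary}

\begin{proof}
Put $m=2k+1$. Then $w\cdot\lambda-\lambda=m(w\rho-\rho)$, and $L(2k\rho)$ has
character $\prod_{\alpha\in R_+}(e^{-k\alpha}+\dots+e^{k\alpha})$. So the
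coefficient of $w$ in $\vartheta$ is the number of integer points in the
$m$-th dilate of the rational polytope
\[
  \Bigl\{\,x\in[-\tfrac12,\tfrac12]^{R_+}\Bigm|
  \sum_\alpha x_\alpha\alpha=w\rho-\rho\,\Bigr\}.
\]
By Ehrhart's theorem \cite[Chapter~3]{br}, this number is a quasi-polynomial
in $m\geq1$. Let $q$ be an even common period of these quasi-polynomials. For
$m\equiv1\pmod q$, the determinant of $\vartheta$ on $\mathbb QW$ is a
polynomial in $m$. Its value at $m=1$ is $1$, so it has only finitely many
zeros.
\end{proof}

\begin{remark}
We have not decided whether $G$ itself, rather than $G^\circ$, is separating
when $c_{\lambda\mu}^\nu>0$ and $\vartheta$ is not invertible.
\end{remark}

\section{Faithfulness}
\label{sec:faithful}

Faithfulness alone depends only on weights. We use the description
\begin{equation}\label{eq:supp}
  \Supp L(\kappa)=\{\,\gamma\in\h^*\mid
  u\gamma\leqslant\kappa\text{ for all }u\in W_{I(\kappa)}\,\}
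\end{equation}
of the set of weights of a simple module, due to Khare \cite{kh} and to
Dhillon and Khare \cite[Section~2]{dk}. If $\lambda=\mu=\nu$ is not in the
root lattice, then $G=0$. So the following criterion settles, in particular,
the action of every block on itself.

\begin{proposition}\label{prop:faithful}
Let $\lambda$, $\mu$ and $\nu$ be integral. Then $G$ is faithful if and only
if
\[
  u\bigl(w_{I(\kappa)}w_0\cdot\nu-\mu\bigr)\leqslant\kappa
  \qquad\text{for all }\kappa\in W\cdot\lambda\text{ and }u\in W_{I(\kappa)}.
\]
\end{proposition}

\begin{proof}
By exactness, $G$ is faithful if and only if each $G_{L(\kappa)}$ is non-zero
on some Verma module. Fix $\kappa$, and put $I=I(\kappa)$,
$S=\Supp L(\kappa)$, $\bar\mu=\mu+\rho$ and $\bar\nu=\nu+\rho$. By
\eqref{eq:flag}, the condition says that $\gamma=x\bar\nu-y\bar\mu$ lies in
$S$ for some $x,y\in W$. We must show that one can then take $x=w_Iw_0$ and
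$y=1$. By \eqref{eq:supp}, the set $S$ is stable under $W_I$ and under
subtraction of roots in $R_+\setminus R_I$, and it is the intersection of
$\kappa+\bbZ R$ with a convex set.

If $y\neq1$, choose $\alpha\in\Pi$ with $s_\alpha y<y$, so that
$\langle y\bar\mu,\alpha^\vee\rangle\leq0$. Replace $(x,y)$ by
$(s_\alpha x,s_\alpha y)$ if $\alpha\in I$, and by $(x,s_\alpha y)$
otherwise. In both cases $\gamma$ stays in $S$. So we may assume that $y=1$.

Consider the positive system
$R'_+=w_Iw_0R_+=(R_I\cap R_+)\cup-(R_+\setminus R_I)$. Suppose that
$k=-\langle x\bar\nu,\alpha^\vee\rangle>0$ for some $\alpha\in R'_+$.
Replacing $x$ by $s_\alpha x$ changes $\gamma$ into $\gamma+k\alpha$. If
$\alpha\notin R_I$, this weight is in $S$, because $\alpha$ is negative. If
$\alpha\in R_I$, it is in $S$ because it lies between $\gamma$ and
$s_\alpha\gamma=\gamma+(k+\langle\bar\mu,\alpha^\vee\rangle)\alpha$. Each
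such step increases $x\bar\nu$ in the order defined by $R'_+$. So we
eventually reach the $R'_+$-dominant element $w_Iw_0\bar\nu$ of $W\bar\nu$.
\end{proof}

\begin{remark}
A faithful action need not be separating. Let $\g=\mathfrak{so}_5(\bbC)$,
with simple roots $\alpha=(1,-1)$ and $\beta=(0,1)$, and let
$\lambda=\mu=\nu=(1,0)$. The data in Proposition~\ref{prop:faithful} are as
follows.
\[
\begin{array}{c|c|c}
  I(\kappa)&\kappa&w_{I(\kappa)}w_0\cdot\lambda-\lambda\\\hline
  \{\alpha,\beta\}&(1,0)&(0,0)\\
  \{\alpha\}&(1,-1),\ (-1,-3),\ (-2,-3)&(-3,-3)\\
  \{\beta\}&(-1,2),\ (-2,2),\ (-4,0)&(-5,0)\\
  \varnothing&(-4,-1)&(-5,-1)
\end{array}
\]
In each row the last weight is fixed by $W_{I(\kappa)}$ and is
$\leqslant\kappa$, so $G$ is faithful. But $L(\lambda)$ has dimension $5$,
and the simple summands of its tensor square have dimensions $1$, $10$ and
$14$. By Theorem~\ref{thm:main}, $G$ is not separating.
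\end{remark}

\section{An example: $\mathfrak{sl}_3(\bbC)$}
\label{sec:example}

Let $\g=\mathfrak{sl}_3(\bbC)$, with simple roots $\alpha$, $\beta$, simple
reflections $s$, $t$ and fundamental weights $\omega_1$, $\omega_2$. Here
there is no need to pass to a summand.

\begin{proposition}
Let $\lambda=\mu=\nu=a\omega_1+b\omega_2$. Then $G$ is separating if and only
if $a$ and $b$ are non-negative integers with
\[
  a\equiv b\pmod 3,\qquad a\leq4b,\qquad b\leq4a.
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main} we may assume that $\lambda$ lies in $\Lambda^+$
and in the root lattice. By symmetry, let $b=a+3k$ with $k\geq0$. Then
$\lambda=(a+k)\alpha+(a+2k)\beta$, and the lowest weight of $L(\lambda)$ is
$-(a+2k)\alpha-(a+k)\beta$.

If $w\notin\{1,s\}$, then
$w\cdot\lambda-\lambda\leqslant t\cdot\lambda-\lambda=-(b+1)\beta$. As
$b+1>a+k$, it follows that $w\cdot\lambda-\lambda$ is not a weight of
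$L(\lambda)$. For $j\geq0$, the usual rule for $\mathfrak{sl}_3$ shows that
$j(\alpha+\beta)$ has multiplicity $1+\min(a,a+k-j)$ in $L(\lambda)$ if
$j\leq a+k$, and multiplicity $0$ otherwise. Since
$s\cdot\lambda-\lambda=-(a+1)\alpha$ is conjugate to $(a+1)(\alpha+\beta)$,
we get
\[
  \vartheta=(a+1)+\min(k,a+1)\,s,\qquad
  c_{\lambda\lambda}^\lambda=\max(a+1-k,0).
\]
If $k\leq a$, that is, if $b\leq4a$, then $\vartheta$ is invertible and $G$
is separating by Proposition~\ref{prop:whole}. Otherwise
$c_{\lambda\lambda}^\lambda=0$, and $G$ is not separating by
Theorem~\ref{thm:main}.
\end{proof}

For instance, in the block of the adjoint representation $G$ is separating
and contains two copies of $G^\circ$. The block of $L(3\omega_2)$ is
equivalent to it, and yet no summand of $G$ is separating there.

\end{document}
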